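\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[The second lower central factor]{The modular group algebra determines
the second lower central factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}[1]{\gamma_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We prove that the group algebra of a finite $p$-group $G$ over any field of
characteristic $p$ determines the abelian group $\g2G/\g3G$. More generally,
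it determines $(\g2G/\g3G)\otimes\zz_p$ for every finitely generated group~$G$.
The proof extends the characters of $\g2G/\g3G$ to commutators of units of the
group algebra, with values in truncated Witt vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. The modular isomorphism problem
asks whether a finite $p$-group $G$ is determined by the $k$-algebra $kG$. The
answer is negative for $p=2$ \cite{GMR} and unknown for odd $p$. In both cases
one wants to know which features of $G$ can be recovered from $kG$. The center,
the abelianization and the factors of the Jennings series are classical
examples (see the survey \cite{Ma}).

Much less is known about the lower central series $\g1G=G$,
$\g{i+1}G=[\g iG,G]$. In the discussion of Problem~8.5 of \cite{Ma}, Margolis
points out that no subquotient of this series other than $G/\g2G$ is known to be
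an invariant of $kG$. One difficulty is that the ideal generated by
$\g3G-1$ depends on the choice of a group basis \cite[Example~2.1]{BKu}.

The closest earlier result is Sandling's theorem \cite{Sa} that $\ff_pG$
determines $G/(\g2G)^p\g3G$. It gives the number of generators of $\g2G/\g3G$,
but not their orders. Bagi\'nski and Konovalov \cite{BKo} showed that having
class two is an invariant. Margolis and Stanojkovski \cite[Theorem~4.1]{MS}
recovered $\g2G$ and $\g3G$ from $\ff_pG$ when $p$ is odd, $G$ is two-generated
of class three, and $\g3G$ has exponent $p$. For odd $p$, Tuzzolo \cite{Tu}
recently recovered $G/G^p\g pG$, a quotient whose lower central factors are
elementary abelian.

We settle the question for the second factor, with no restriction on the
prime, the field or the $p$-group:
$$
kG\cong kH\quad\Longrightarrow\quad \g2G/\g3G\cong\g2H/\g3H .
$$
This is a special case of Theorem~\ref{main}, which applies to all finitely
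generated groups and also to epimorphisms of group algebras. We do not settle
whether the higher factors, the nilpotency class, or the whole group $G/\g3G$
are invariants in general.

The argument has three steps. A character of $\g2H/\g3H$ of order $q=p^n$ gives
a finite $p$-quotient $K$ of $H$ whose commutator subgroup is central and cyclic
of order $q$. Let $V$ be the group of units of augmentation $1$ in $kK$. In
Section~2 we extend the character to a homomorphism $\theta$ from $\g2V/\g3V$ to
the Witt vectors of length $n$. We define it by lifting units to characteristic
zero, and a determinant shows that the choice of lifts does not matter.

In Section~3 we compute $\theta$ on commutators modulo $p$. The answer is the
$q$th power of the original commutator form, extended bilinearly to $kK$.

In Section~4 we pull $\theta$ back along a homomorphism $kG\to kH$. By the
computation just mentioned, commutator forms modulo $p$ that lift to
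$\zz/p^n$ pull back to linear combinations of forms that lift to $\zz/p^n$.
Counting such forms for each $n$ gives the orders of the cyclic summands of
$\g2G/\g3G$.

The ingredients have well-known relatives. Reading commutators in a relative
augmentation ideal modulo higher terms is the method of the small group ring
of Whitcomb \cite{Wh} and Sandling \cite{Sa}. The vanishing of traces of the
logarithm of a commutator is basic in the study of $K_1$ of $p$-adic group
rings \cite{Ol}. The identity of Section~3 is a version of the fact that the
Cartier operator \cite{Ca} fixes logarithmic differential forms. We give direct
proofs of what we need.

Throughout, $[g,h]=g^{-1}h^{-1}gh$, and $\ep$ is the augmentation of a group
ring. A function of two group elements with values in $k$ is always extended
$k$-bilinearly to the group algebra.

\section{A Character of the Commutator Subgroup of the Unit Group}

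In this section and the next, $k$ is a perfect field of characteristic $p$ and
$\oo$ is its ring of Witt vectors. Thus $\oo$ is a complete discrete valuation
ring of characteristic zero with maximal ideal $p\oo$ and residue field $k$. For
$k=\ff_p$ it is the ring $\zz_p$ of $p$-adic integers.

Let $q=p^n$ with $n\ge1$. Let $K$ be a finite $p$-group whose commutator
subgroup is generated by a central element $y$ of order $q$. Denote the center
of $K$ by $Z$, and put $L=K/Z$. The group $L$ is abelian, and the formula
$$
[g,h]=y^{\omega(g,h)}
$$
defines an alternating pairing $\omega\colon L\times L\to\zz/q$, which is a
homomorphism in each argument. We also regard $\omega$ as a function on
$K\times K$. Since $\omega$ is non-degenerate on $L$, the exponent of $L$
divides $q$.

The ring $\Lambda=\oo K$ is local. Let $V$ be the group of units of augmentation
$1$ in $kK$, and let $U\subset\Lambda$ be its preimage. Then $U$ is a group, and
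reduction modulo $p$ is an epimorphism $U\to V$ with kernel $1+p\Lambda$.

Put $J=(y-1)\Lambda$. The ring $\Lambda/J=\oo[K/\langle y\rangle]$ is
commutative and torsion-free, so
\begin{equation}\label{basic}
\g2U\subseteq1+J,\qquad J\cap p\Lambda=pJ .
\end{equation}
Let $\pi\colon\Lambda\to\oo Z$ be the $\oo Z$-linear projection that discards the
terms outside~$Z$.

\begin{definition}
The additive map $t\colon J\to\oo/q\oo$ is given by
$$
t\bigl((y-1)a\bigr)=\ep(\pi(a))\bmod q\oo\qquad(a\in\Lambda).
$$
For $w\in1+J$ we put $\Theta(w)=t(w-1)$.
\end{definition}

The map $t$ is well defined. Indeed, if $(y-1)a=0$, then the coefficients of $a$
are constant on the cosets of $\langle y\rangle$. The center is a union of such
cosets, so $\ep(\pi(a))\in q\oo$. The $\oo Z$-linearity of $\pi$ gives
\begin{equation}\label{tprop}
t(J^2)=0,\qquad \pi(J)\subseteq J,\qquad t(\pi(j))=t(j)\quad(j\in J).
\end{equation}

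\begin{lemma}\label{hom}
The map $\Theta\colon1+J\to\oo/q\oo$ is a homomorphism. It vanishes on $\g3U$,
and $\Theta(y)=1$.
\end{lemma}

\begin{proof}
For $j,j'\in J$ we have $(1+j)(1+j')\equiv1+j+j'\pmod{J^2}$, so $\Theta$ is a
homomorphism by \eqref{tprop}. If $u\in U$ and $j=(y-1)a$, then
$$
u^{-1}ju-j=(y-1)(u^{-1}au-a)\in J^2,
$$
because $\Lambda/J$ is commutative. Hence $\Theta$ is invariant under
conjugation by $U$. It therefore vanishes on $[1+J,U]$, which contains $\g3U$.
Finally, $\Theta(y)=\ep(\pi(1))=1$.
\end{proof}

For $q>p$ the map $\Theta$ does not vanish on $1+pJ$, so it does not descend to
$1+(y-1)kK$. The next lemma shows that its restriction to $\g2U$ does descend.

\begin{lemma}\label{descent}
If $w\in\g2U$ and $w\equiv1\pmod{p\Lambda}$, then $\Theta(w)=0$.
\end{lemma}

\begin{proof}
By \eqref{basic} we can write $w=1+pj$ with $j\in J$. For every prime $p$,
including $p=2$, the numbers $p^i/i$ lie in $\oo$ and tend to zero. Hence the
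series
$$
\log w=\sum_{i\ge1}(-1)^{i-1}\frac{p^i}{i}\,j^i
$$
converges in $\Lambda$. The $\oo$-submodule $J^2$ is closed, so
$\log w\in pj+J^2$. By \eqref{tprop},
$$
\Theta(w)=t(\log w)=t(\pi(\log w)).
$$
It is enough to show that $\pi(\log w)=0$.

A transversal of $Z$ in $K$ is a basis of $\Lambda$ over the commutative ring
$\oo Z$. Let $\rho(a)$ be the matrix of left multiplication by $a$ in this
basis. An element of $K\setminus Z$ fixes no coset of $Z$, and an element of $Z$
acts as a scalar. Thus
$$
\tr\rho(a)=|L|\,\pi(a)\qquad(a\in\Lambda).
$$
Since $w$ is a product of commutators of units, $\det\rho(w)=1$. Now use the
formal identity $\tr\log(1+sX)=\log\det(1+sX)$ with $X=\rho(j)$ and $s=p$; both
sides converge $p$-adically. We get
$$
|L|\,\pi(\log w)=\tr\log\rho(w)=\log\det\rho(w)=0 .
$$
The ring $\oo Z$ is torsion-free, so $\pi(\log w)=0$.
\end{proof}

The epimorphism $U\to V$ maps $\g iU$ onto $\g iV$ for every $i$. The two lemmas
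therefore give the following statement.

\begin{proposition}\label{theta}
There is a homomorphism $\theta\colon\g2V\to\oo/q\oo$ such that
$\theta(w\bmod p)=\Theta(w)$ for all $w\in\g2U$. It vanishes on $\g3V$, and
$\theta(y)=1$.
\end{proposition}

\section{The Values on Commutators Modulo $p$}

In this section we write $\omega$ also for the reduction of $\omega$ modulo $p$
and for its bilinear extension to $kK$ or $kL$.

\begin{theorem}\label{values}
For all $u,v\in V$, the reduction of $\theta([u,v])$ modulo $p$ is
$\omega(u,v)^q$.
\end{theorem}

\begin{proof}
Define a $k$-bilinear bracket on the commutative algebra $kL$ by
$$
\{g,h\}=\omega(g,h)\,gh\qquad(g,h\in L).
$$
Let $\tau\colon kL\to k$ be the coefficient of the identity element, and let
$\bar u,\bar v$ be the images of $u,v$ in $kL$.

Choose lifts $\tilde u=\sum u_gg$ and $\tilde v=\sum v_hh$ in $U$. For $g,h\in K$
choose a non-negative integer $c(g,h)$ with $[g,h]=y^{c(g,h)}$. Then
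$$
gh-hg=hg\,(y^{c(g,h)}-1)\equiv c(g,h)\,(y-1)\,gh\pmod{J^2}.
$$
Since $[\tilde u,\tilde v]-1=\tilde u^{-1}\tilde v^{-1}
(\tilde u\tilde v-\tilde v\tilde u)$, we obtain
$$
[\tilde u,\tilde v]-1\equiv(y-1)\,\tilde u^{-1}\tilde v^{-1}
\sum_{g,h}u_gv_h\,c(g,h)\,gh\pmod{J^2}.
$$
For $a\in\Lambda$, the number $\ep(\pi(a))$ is the coefficient of the identity
in the image of $a$ in $\oo L$. Hence
$$
\theta([u,v])\bmod p=\tau\left(\frac{\{\bar u,\bar v\}}{\bar u\bar v}\right),
\qquad\text{while}\qquad
\omega(u,v)=\ep\left(\frac{\{\bar u,\bar v\}}{\bar u\bar v}\right).
$$

Write $L=\langle x_1\rangle\times\dots\times\langle x_d\rangle$ with all
$x_i\ne1$. Let $\partial_i$ be the derivation of $kL$ that multiplies
$x_1^{a_1}\cdots x_d^{a_d}$ by $a_i$. For units $f,f'$ of $kL$ put
$$
D_{ij}(f,f')=\frac{\partial_if\,\partial_jf'-\partial_jf\,\partial_if'}{ff'} .
$$
Since $\omega$ is alternating, we have
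$$
\frac{\{f,f'\}}{ff'}=\sum_{i<j}\omega(x_i,x_j)\,D_{ij}(f,f').
$$
The coefficients $\omega(x_i,x_j)$ lie in $\ff_p$. If such a coefficient is
nonzero, then the corresponding element of $\zz/q$ has order $q$, so both $x_i$
and $x_j$ have order $q$. The theorem thus follows from the next lemma.

\begin{lemma}\label{cartier}
Suppose that $i\ne j$ and that $x_i$ and $x_j$ have order $q$. Then
$$
\tau(D_{ij}(f,f'))=\ep(D_{ij}(f,f'))^q
$$
for all $f,f'\in kL$ of augmentation $1$.
\end{lemma}

\begin{proof}
Put $X_l=x_l-1$. For a vector $\alpha$ of $d$ non-negative integers write
$X^\alpha=\prod_lX_l^{\alpha_l}$, and let $e_1,\dots,e_d$ be the standard unit
vectors. The filtration by powers of the nilpotent augmentation ideal shows
that the group of units of augmentation $1$ is generated by the elements
$1+\lambda X^\alpha$ with $\lambda\in k$ and $\alpha\ne0$. Logarithmic
derivatives turn products into sums, and the $q$th power map of $k$ is additive.
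Hence both sides of the required identity are homomorphisms in each of $f$ and
$f'$. We may therefore assume that
$$
f=1+\lambda X^\alpha,\qquad f'=1+\mu X^\beta .
$$

Let $\delta=\alpha_i\beta_j-\alpha_j\beta_i$. If $p$ divides $\delta$, then
$D_{ij}(f,f')=0$. Assume that it does not. Expanding $1/f$ and $1/f'$ as
geometric series, we get
\begin{equation}\label{series}
D_{ij}(f,f')=\delta\,x_ix_j\sum_{a,b\ge1}(-\lambda)^a(-\mu)^b\,
X^{a\alpha+b\beta-e_i-e_j}.
\end{equation}
All exponents here are non-negative, because $\delta\ne0$. The augmentation of
\eqref{series} is $\delta\lambda\mu$ if $\alpha+\beta=e_i+e_j$, and is zero
otherwise.

The functional $\tau$ is the tensor product of the corresponding functionals on
the algebras $k\langle x_l\rangle$. If $x$ has order $q$, then the coefficient of
the identity in $x(x-1)^e$ is $1$ for $e=q-1$ and is $0$ for all other $e\ge0$.
So a term of \eqref{series} can contribute to $\tau$ only if
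$$
a\alpha_i+b\beta_i=q,\qquad a\alpha_j+b\beta_j=q .
$$
The determinant $\delta$ of this system is prime to $p$. By Cramer's rule, $q$
divides $a$ and $b$, say $a=qa'$ and $b=qb'$ with $a',b'\ge1$. Then
$$
a'\alpha_i+b'\beta_i=1,\qquad a'\alpha_j+b'\beta_j=1 .
$$
Each of the pairs $(\alpha_i,\beta_i)$ and $(\alpha_j,\beta_j)$ is therefore
$(1,0)$ or $(0,1)$. They are different since $\delta\ne0$, and it follows that
$a=b=q$.

For $l\ne i,j$, the term with $a=b=q$ contains the factor
$X_l^{q(\alpha_l+\beta_l)}$. Since $x_l^q=1$, this factor is zero unless
$\alpha_l=\beta_l=0$. Hence $\tau(D_{ij}(f,f'))$ is $\delta(\lambda\mu)^q$ if
$\alpha+\beta=e_i+e_j$, and is zero otherwise. As $\delta^q=\delta$ in $k$, the
lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{values}.
\end{proof}

\section{Invariance of the Second Lower Central Factor}

For a finitely generated group $G$ put $\Gamma(G)=\g2G/\g3G$. This is a finitely
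generated abelian group.

\begin{definition}
For $n\ge1$, let $A_n(G)$ be the $\ff_p$-space of all functions
$G\times G\to\ff_p$ of the form
$$
(g,h)\longmapsto\chi([g,h])\bmod p,\qquad\chi\in\Hom(\Gamma(G),\zz/p^n).
$$
Let $a_n(G)$ be its dimension.
\end{definition}

Commutators generate $\Gamma(G)$, so $A_n(G)$ is isomorphic to the image of
$\Hom(\Gamma(G),\zz/p^n)$ in $\Hom(\Gamma(G),\zz/p)$. Write
$\Gamma(G)\otimes\zz_p$ as a direct sum of cyclic $\zz_p$-modules. Then $a_n(G)$
is the number of summands that are infinite or have order at least $p^n$. In
particular, the numbers $a_n(G)$ determine $\Gamma(G)\otimes\zz_p$.

Let $kA_n(G)$ be the $k$-span of $A_n(G)$ in the space of functions
$G\times G\to k$. Its dimension over $k$ is $a_n(G)$.

\begin{proposition}\label{pullback}
Let $k$ be perfect, let $G$ and $H$ be finitely generated groups, and let
$\varphi\colon kG\to kH$ be a $k$-algebra homomorphism preserving the
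augmentation. For every $b\in kA_n(H)$, the function
$$
(\varphi^*b)(g,h)=b(\varphi(g),\varphi(h))
$$
belongs to $kA_n(G)$.
\end{proposition}

\begin{proof}
Put $q=p^n$. By linearity we may assume that $b$ is a nonzero element of
$A_n(H)$. It comes from a homomorphism $\chi\colon\Gamma(H)\to\zz/q$, which is
surjective because $b\ne0$. Let $N$ be the preimage of $\Ker\chi$ in $\g2H$. It
is normal in $H$, since it lies between $\g3H$ and $\g2H$. The commutator
subgroup of $H/N$ is central and cyclic of order $q$. Let $y$ be its generator
with $\chi(y)=1$.

The group $H/N$ is finitely generated and nilpotent, hence residually finite.
Take a finite quotient in which $y$ still has order $q$, and project it onto its
Sylow $p$-subgroup. This gives a quotient $K$ of $H$ of the kind considered in
Section~2. Its pairing $\omega$ pulls back to the function $\chi([g,h])$ on
$H\times H$.

Let $\psi\colon kG\to kK$ be the composition of $\varphi$ with the projection.
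It preserves the augmentation, so it restricts to a group homomorphism $G\to V$.
By Proposition~\ref{theta}, the composition $\theta\psi$ induces a homomorphism
$$
\chi'\colon\Gamma(G)\to\oo/q\oo .
$$
By Theorem~\ref{values}, for all $g,h\in G$ we have
$$
\chi'([g,h])\bmod p=\omega(\psi(g),\psi(h))^q=(\varphi^*b)(g,h)^q .
$$

The ring $\oo/q\oo$ is a free $\zz/q$-module: lifts of an $\ff_p$-basis of $k$
form a basis. Since $\Gamma(G)$ is finitely generated, $\chi'$ is a finite sum
$\sum_rc_r\chi_r$ with $c_r\in\oo/q\oo$ and $\chi_r\in\Hom(\Gamma(G),\zz/q)$. Let
$\bar c_r\in k$ be the reduction of $c_r$, and let $b_r\in A_n(G)$ be the
function defined by $\chi_r$. Then $(\varphi^*b)^q=\sum_r\bar c_rb_r$ pointwise.
The values of the $b_r$ lie in $\ff_p$, so taking $q$th roots gives
$$
\varphi^*b=\sum_r\bar c_r^{\,1/q}\,b_r\in kA_n(G). \qedhere
$$
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $p>0$, and let $G$ and $H$ be finitely
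generated groups.

\textup{(1)} If there is an epimorphism of $k$-algebras $kG\to kH$, then
$\Gamma(H)\otimes\zz_p$ is isomorphic to a quotient of $\Gamma(G)\otimes\zz_p$.

\textup{(2)} If $kG\cong kH$ as $k$-algebras, then
$\Gamma(G)\otimes\zz_p\cong\Gamma(H)\otimes\zz_p$. In particular, if $G$ and $H$
are finite $p$-groups, then $\g2G/\g3G\cong\g2H/\g3H$.
\end{theorem}

\begin{proof}
After extending scalars we may assume that $k$ is algebraically closed. Let
$\varphi\colon kG\to kH$ be an epimorphism. The map $g\mapsto\ep(\varphi(g))$ is
a homomorphism $G\to k^\times$, so $g\mapsto\ep(\varphi(g))^{-1}g$ extends to an
automorphism of $kG$. Composing with it, we may assume that $\varphi$ preserves
the augmentation.

Proposition~\ref{pullback} gives a linear map
$\varphi^*\colon kA_n(H)\to kA_n(G)$. It is injective because $\varphi(G)$ spans
$kH$. Hence $a_n(H)\le a_n(G)$ for all $n$. List the cyclic summands of both
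modules by decreasing order, with the infinite ones first. The inequalities say
that, for each $i$, the $i$th summand of $\Gamma(H)\otimes\zz_p$ is a quotient of
the $i$th summand of $\Gamma(G)\otimes\zz_p$. This proves~(1).

If $\varphi$ is an isomorphism, the same argument applies to $\varphi^{-1}$.
Then $a_n(G)=a_n(H)$ for all $n$, which proves~(2).
\end{proof}

\begin{corollary}
Let $G$ and $H$ be finite $p$-groups with $kG\cong kH$. Then $|\g3G|=|\g3H|$.
If moreover $k=\ff_p$ and $\g2G/\g3G$ is elementary abelian, then
$G/\g3G\cong H/\g3H$.
\end{corollary}

\begin{proof}
The order of $G$ is the dimension of $kG$, and the order of $G/\g2G$ is the
dimension of its largest commutative quotient. Together with Theorem~\ref{main}
this gives the first assertion.

Under the additional hypotheses, $\g2H/\g3H$ is also elementary abelian by
Theorem~\ref{main}. Thus $(\g2G)^p\subseteq\g3G$ and $(\g2H)^p\subseteq\g3H$.
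Sandling's theorem \cite{Sa} states that $\ff_pG\cong\ff_pH$ implies
$G/(\g2G)^p\g3G\cong H/(\g2H)^p\g3H$, and the second assertion follows.
\end{proof}

\begin{remark}
The character $\theta$ uses the group algebra to unbounded depth, even when $q$
is fixed. Let $q=p^3$, and let $E=\langle y\rangle\times F$, where
$F=\langle f_1\rangle\times\dots\times\langle f_d\rangle$ and all $d+1$
generators have order $q$. Put
$$
K=E\rtimes(\langle t_1\rangle\times\dots\times\langle t_d\rangle),
$$
where $t_i$ has order $q$, $[f_i,t_i]=y$, and $t_i$ commutes with $y$ and with
$f_l$ for $l\ne i$. Let $I$ be the augmentation ideal of $kK$, and put
$m=p^2+d(p-1)$. We claim that $y^{p^2}$ belongs to the subgroup
$W=\g3V\cdot(1+I^m)$ of $V$. Since $\theta(y^{p^2})=p^2\ne0$, it follows that
$\theta$ does not factor through the image of $\g2V$ in $kK/I^m$.

To prove the claim, put $Y=y-1$ and $S_j=1+Y^jkE$. Then $y^{p^2}\in S_{p^2}$ and
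$S_q=1$. So it suffices to show that $S_j\subseteq WS_{j+1}$ for $p^2\le j<q$.
The group $S_j/S_{j+1}$ is generated by the elements $1+\lambda Y^jf$ with
$\lambda\in k$ and $f=\prod f_i^{n_i}\in F$. We have
$$
[[1+\lambda Y^{j-2}f,\,t_i],\,t_i]\equiv1+\lambda n_i^2\,Y^jf\pmod{Y^{j+1}kE},
$$
which accounts for all generators with $f\notin F^p$. If $f\in F^p$, then
$f\prod_i(f_i-1)^{p-1}$ is the sum of $f$ and of elements of $F\setminus F^p$.
The unit $1+\lambda Y^jf\prod_i(f_i-1)^{p-1}$ lies in $1+I^m$, and this accounts
for the remaining generators.
\end{remark}

\end{document}
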